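\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corintro}[theoremintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fx}{\langle \mathbf{x}\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Fields of Definition for Sums of Hermitian Squares:\\
the Noncommutative Hilbert's 17th Problem\\ over the Rational Numbers}
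\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilbert's 17th problem also asks whether a nonnegative polynomial has a sum of squares certificate over the field generated by its coefficients. For commuting variables, Artin proved that it does. We settle the same question for noncommuting variables, where the answer is negative.

First, we prove that the sum of Hermitian squares theorem of Helton and McCullough holds over a subfield of $\RR$, in two or more variables, if and only if this subfield is real closed. Allowing noncommutative rational functions in the certificate does not change the answer. Every real number field is the smallest field of definition for the certificates of some positive polynomial in two variables with rational coefficients.

Second, we determine the numbers of variables and the degrees for which real certificates always descend to $\QQ$. Descent already fails for the quartic $x^4+4y^4-4xy-4yx+4$. It still fails after adding a ball constraint, and it fails in the group algebra of a free group.

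Finally, we exhibit a Bell inequality with integer coefficients whose quantum bound is an integer. This bound has a real certificate at the third level of the NPA hierarchy, and has no rational certificate at any level.
\end{abstract}

\tableofcontents

\section{Introduction}

The statement of Hilbert's 17th problem \cite{Hil} has two parts. The first asks whether every nonnegative polynomial is a sum of squares of rational functions. The second asks whether the coefficients of the representation can be taken in the field generated by the coefficients of the polynomial. Artin \cite{Art} answered both. For any subfield $K$ of $\RR$, a nonnegative polynomial over $K$ is a sum of squares of rational functions over $K$, with positive weights in $K$. Sturmfels later asked whether a polynomial over $\QQ$ that is a sum of squares of real polynomials is a sum of squares of polynomials over $\QQ$. Scheiderer \cite{Sch} showed that it need not be. Thus, for commuting variables, there are arithmetic obstructions, and denominators always remove them.

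The first part of the problem has been solved for noncommuting variables as well. Helton \cite{Hel} and McCullough \cite{McC} proved that a polynomial which is positive semidefinite on matrices of all sizes is a Sum of Hermitian Squares (SoHS) of polynomials. Vol\v{c}i\v{c} \cite{Vol} proved the corresponding statement for noncommutative rational functions. These theorems are proved by convex separation, and they produce real or complex coefficients.

The second part matters in applications. SoHS certificates are used to bound quantum correlations \cite{NPA,DLTW} and spectral gaps of groups \cite{NT}. They are found numerically, and they are usually turned into proofs by passing to rational coefficients.

\paragraph{The free setting.}
Let $K\subset\RR$ be a field, and let $K\fx$ be the algebra of polynomials in the noncommuting variables $\mathbf{x}=(x_1,\dots,x_n)$. We write $x=x_1$ and $y=x_2$. The algebra $K\fx$ embeds in the \emph{free skew field} $\cU_K$, whose elements are the noncommutative rational functions \cite{Coh}. Both carry the involution $*$ that fixes $K$ and the variables and reverses products. For $f=f^*\in K\fx$, we write $f\succeq0$ if $f$ takes a positive semidefinite value at every tuple of real symmetric matrices of the same size. For a $K$-algebra with involution $\cA$, the cone of weighted SoHS is
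\[
\Sigma_K(\cA)=\Big\{\,\sum_{k=1}^m\omega_k\,q_k^*q_k \;:\; m\ge0,\ \omega_k\in K_{>0},\ q_k\in\cA\,\Big\}.
\]
For $K=\QQ$ the weights can be omitted, by the four squares theorem.

We consider three problems.
\begin{enumerate}
\item For which fields $K$ does every $f\succeq0$ in $K\fx$ lie in $\Sigma_K(K\fx)$, or at least in $\Sigma_K(\cU_K)$? Which extensions of $K$ can be needed otherwise?
\item For $K=\QQ$, in how many variables and in which degrees does a certificate always exist? Do boundedness constraints on the variables help?
\item If a Bell inequality and its quantum bound are rational, and the bound has a real SoHS certificate, does it have a rational one, possibly of higher degree?
\end{enumerate}

The first problem is answered by the next two statements.

\begin{theoremintro}\label{thm:A}
Let $n\ge2$, and let $K\subset E\subset\RR$ be fields with $[E:K]=D<\infty$. There is a polynomial $f=f^*\in K\langle x,y\rangle$ of degree $4D+4$, with $f-1\succeq0$, such that for every field $F$ with $K\subset F\subset\RR$ the following are equivalent:
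\begin{itemize}
\item[(i)] $E\subset F$;
\item[(ii)] $f\in\Sigma_F(F\fx)$;
\item[(iii)] $f+c\in\Sigma_F(\cU_F)$ for some $c\in F$.
\end{itemize}
\end{theoremintro}

When $E\neq K$, the polynomial $f$ is therefore strictly positive, and yet no lower bound for it has an SoHS certificate over $K$, even with denominators.

\begin{corintro}\label{cor:B}
Let $n\ge2$, and let $K\subset\RR$ be a field. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ is real closed;
\item[(ii)] every $f\succeq0$ in $K\fx$ lies in $\Sigma_K(K\fx)$;
\item[(iii)] every $f\succeq0$ in $K\fx$ lies in $\Sigma_K(\cU_K)$.
\end{itemize}
\end{corintro}

For the second problem a single quartic suffices. Put
\begin{equation}\label{eq:quartic}
\begin{aligned}
f_4&=x^4+4y^4-4xy-4yx+4\\
&=(x^2-\sqrt2)^2+(2y^2-\sqrt2)^2+2\sqrt2\,(x-\sqrt2\,y)^2 .
\end{aligned}
\end{equation}
Group algebras are equipped with the involution $\gamma^*=\gamma^{-1}$.

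\begin{theoremintro}\label{thm:C}
The quartic $f_4\succeq0$ does not lie in $\Sigma_\QQ(\cU_\QQ)$. Moreover:
\begin{itemize}
\item[(i)] Let $n,d\ge1$. All polynomials $f\succeq0$ in $\QQ\fx$ of degree at most $2d$ lie in $\Sigma_\QQ(\QQ\fx)$ if and only if $n=1$ or $d=1$.
\item[(ii)] There is no identity $f_4=\sum_k q_k^*g_kq_k$ in $\QQ\langle x,y\rangle$ with $g_k=g_k^*$ and $g_k(2^{1/4},2^{-1/4})>0$ for all $k$. In particular, $f_4$ is not in the quadratic module generated over $\QQ$ by $3-x^2-y^2$.
\item[(iii)] Let $\mathbb F_2$ be the free group on $u,v$. The element $f_4(u+u^{-1},v+v^{-1})$ of $\ZZ[\mathbb F_2]$ lies in $\Sigma_\RR(\RR[\mathbb F_2])$ and not in $\Sigma_\QQ(\QQ[\mathbb F_2])$.
\end{itemize}
\end{theoremintro}

The third problem is answered by Theorem~\ref{thm:D} in Section~\ref{sec:app}.

\subsection{Related works}

\paragraph{Rational certificates in commuting variables.}
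A nonnegative univariate polynomial over $\QQ$ is a sum of squares in $\QQ[x]$, by Landau \cite{Lan}. In several variables, a certificate descends to $\QQ$ if it has a positive definite Gram matrix \cite{PP}, or if it is an unweighted sum of squares over a totally real number field \cite{Hillar}. Scheiderer's counterexamples \cite{Sch} use the fact that the squares in a rational certificate vanish at all Galois conjugates of the real zeros. Our Lemma~\ref{lem:obstruction} starts from the same fact. The additional ingredient is that two conjugate representations of a noncommutative algebra can be the diagonal blocks of a nonsplit triangular representation. This cannot happen for two distinct points of a commutative variety.

\paragraph{Rational certificates in noncommuting variables.}
The closest earlier work is that of Cafuta, Klep and Povh \cite{CKP}. They carry the rounding method of \cite{PP} over to the free algebra. It gives rational certificates under strict feasibility, and they use facial reduction to treat further instances. To our knowledge, it was not known whether a rational certificate always exists.

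\paragraph{Denominators.}
Positive noncommutative rational functions are studied in \cite{KPV,Vol}, and with operator coefficients in \cite{JKV}. The base field in these works is $\RR$ or $\CC$. To rule out certificates in $\cU_F$ we remove their denominators without changing $F$. This step, Proposition~\ref{prop:denominators}, is modelled on the theorem of Cassels and Pfister for $F(x)$. The linear algebra behind it is modelled on the theorem of Amer and Brumer for pairs of quadratic forms. Both classical results can be found in \cite[\S17]{EKM}.

\subsection{Applications to Bell inequalities}\label{sec:app}

Consider two parties who perform measurements with outcomes $\pm1$. The first has six observables $A_{k,\eps}$, with $k\in\{1,2,3\}$ and $\eps\in\{+1,-1\}$. The second has two observables $Z$ and $X$. They generate the group
\[
\Gamma=(\ZZ/2)^{*6}\times(\ZZ/2)^{*2}.
\]
A \emph{Bell expression} is an element $\cB\in\RR[\Gamma]$ of degree at most one in the observables of each party. Its \emph{quantum bound} is the least $\beta$ such that $\beta-\cB$ is positive semidefinite in every unitary representation of $\Gamma$. A \emph{certificate of level $\ell$} is a weighted SoHS representation of $\beta-\cB$ in which every $q_k$ is a combination of words of length at most $\ell$. These certificates are the dual solutions of the NPA hierarchy \cite{NPA,DLTW}.

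Put $P=(1+Z)/2$ and $Q=(1-Z)/2$, and let
\begin{equation}\label{eq:bell}
\cB=3320\,Z+\sum_{k=1}^3\sum_{\eps=\pm1}w_k\,A_{k,\eps}\,(m_kP-n_kQ+\eps\,e_kX),
\end{equation}
where
\[
\begin{array}{c|cccc}
k&w_k&m_k&n_k&e_k\\\hline
1&270&5&2&2\\
2&9&3&9&2\\
3&356&8&19&3
\end{array}
\]
All the numbers $w_k(m_k\pm n_k)$ are even, so $\cB\in\ZZ[\Gamma]$.

\begin{theoremintro}\label{thm:D}
The quantum bound of $\cB$ is $12150$, and it is attained on two qubits. It has a certificate of level $3$ over $\QQ(\sqrt2)$. However, $12150-\cB\notin\Sigma_\QQ(\QQ[\Gamma])$.
\end{theoremintro}

Hence no rounding procedure, at any level of the hierarchy, can produce a rational certificate of this exact bound. Every larger rational number does have such a certificate, see Remark~\ref{rem:approx}.

\subsection{Outline of the proofs}

Section~\ref{sec:free} proves Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. We construct a polynomial such that a generator of $E$ can be computed from the coefficients of any of its polynomial certificates. We then extend the conclusion to certificates with denominators.

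In the presence of constraints or relations, terms of high degree can cancel, so that comparing coefficients no longer works. Section~\ref{sec:relations} gives an obstruction that is independent of the degree, and uses it to prove Theorems~\ref{thm:C} and~\ref{thm:D}. Section~\ref{sec:examples} contains examples. The appendix proves a lemma on linear pencils.

\section{SoHS representations over subfields of $\RR$}\label{sec:free}

\subsection{Notation and preliminaries}\label{sec:prelim}

Throughout this section $F$ is a subfield of $\RR$ and $\cU=\cU_F$.
\begin{itemize}
\item A weighted sum of Hermitian squares of polynomials vanishes only if all its terms vanish. Indeed, let $v$ be a word of maximal length occurring in some $q_k$. The coefficient of $v^*v$ in $\sum\omega_kq_k^*q_k$ is then positive.
\item Elements of $\cU^s$ are columns, and scalars act on the right. For a subspace $W\subset F^s$, we denote by $W_\cU$ its span in $\cU^s$.
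\item A \emph{pencil} is a matrix $M=M_0+M_1x_1+\dots+M_nx_n$ with $M_i\in F^{p\times s}$. Its adjoint $M^*$ has coefficients $M_i^t$. For a subspace $W\subset F^s$ we put $M(W)=\sum_{i=0}^nM_iW$. The kernel $\ker M$ is always taken in $\cU^s$. Since $M$ maps $W_\cU$ into $M(W)_\cU$, we have
\begin{equation}\label{eq:kernel}
\dim_\cU(W_\cU\cap\ker M)\ \ge\ \dim W-\dim M(W).
\end{equation}
\item A subspace $V$ is \emph{isotropic} for a matrix $L=L^*$ if $v^*Lv'=0$ for all $v,v'\in V$.
\end{itemize}

\subsection{The case of polynomial certificates}

Fix $K\subset E\subset\RR$ with $[E:K]=D$. We first choose a suitable generator of $E$.

\begin{lemma}\label{lem:generator}
There is $\alpha>0$ with $E=K(\alpha)$ whose minimal polynomial over $K$ has no other root in $[0,\infty)$.
\end{lemma}
\begin{proof}
Write $E=K(\beta)$. Choose rational numbers $r<\beta<r'$ such that $\beta$ is the only one of its conjugates over $K$ in $[r,r']$. Put $\alpha=(\beta-r)/(r'-\beta)$. The M\"obius map $t\mapsto(t-r)/(r'-t)$ is defined over $\QQ$. Hence $K(\alpha)=E$, and the map sends the conjugates of $\beta$ to those of $\alpha$. The preimage of $[0,\infty)$ is $[r,r')$.
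\end{proof}

Let $p\in K[t]$ be the monic minimal polynomial of $\alpha$, and let $c_0\ge\alpha^2+1$ be rational. Define
\begin{equation}\label{eq:f}
a=y\,p(x^2)\,y,\qquad b=y\,x^2p(x^2)\,y,\qquad f=a^2+2b+c_0 .
\end{equation}
Then $f=f^*\in K\langle x,y\rangle$, and $\deg f=4D+4$.

\begin{proposition}\label{prop:exists}
We have $f-1\in\Sigma_E(E\langle x,y\rangle)$.
\end{proposition}
\begin{proof}
Write $p(t)=(t-\alpha)p_1(t)$, with $p_1\in E[t]$. Expanding shows that
\begin{equation}\label{eq:cert}
f-1=(a+\alpha)^2+2\,y\,(x^2-\alpha)\,p_1(x^2)\,(x^2-\alpha)\,y+(c_0-\alpha^2-1).
\end{equation}
It remains to write $p_1(x^2)$ as a weighted sum of squares in $E[x]$. We use the rounding argument of \cite{PP}.

The polynomial $p_1$ is monic and has no root in $[0,\infty)$. So $p_1(x^2)$ is monic of degree $2D-2$ and positive on $\RR$. For small $\delta>0$, the polynomial $p_1(x^2)-\delta\sum_{j<D}x^{2j}$ is nonnegative, hence a sum of squares in $\RR[x]$. Therefore $p_1(x^2)$ has a positive definite real Gram matrix in the basis $1,x,\dots,x^{D-1}$. Its Gram matrices form an affine space defined over $E$, in which the points over $E$ are dense. So it has a positive definite Gram matrix over $E$. Diagonalizing this matrix by congruence over $E$ gives the required sum.
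\end{proof}

\begin{proposition}\label{prop:necessary}
Let $K\subset F\subset\RR$ and $c\in F$. If $f+c\in\Sigma_F(F\fx)$, then $\alpha\in F$.
\end{proposition}
\begin{proof}
Write $f+c=\sum_k\omega_kq_k^*q_k$. Setting $x_3,\dots,x_n$ to zero, we may assume that $q_k\in F\langle x,y\rangle$. Let $q_{k,j}$ be the component of $q_k$ of degree $j$ in $y$. The components of highest degree in $y$ cannot cancel, so $q_{k,j}=0$ for $j>2$. We compare the components of degrees $0$, $4$ and $2$ in $y$.

\emph{Degree $0$.} We have $\sum_k\omega_kq_{k,0}^2=c_0+c$ in $F[x]$. Hence every $q_{k,0}$ is a constant in $F$.

\emph{Degree $4$.} We have $\sum_k\omega_kq_{k,2}^*q_{k,2}=a^*a$. Let $v$ range over the words that begin with $y$ and have degree $2$ in $y$. Write
\[
q_{k,2}=\sum_v b_{k,v}(x)\,v,\qquad a=\sum_v a_v\,v,
\]
with $b_{k,v}\in F[x]$ and $a_v\in K$. A word $v^*x^iv'$ determines $v$, $i$ and $v'$, because $x^i$ is the part between its second and third letters $y$. Hence
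\[
\sum_k\omega_k\,b_{k,v}\,b_{k,v'}=a_va_{v'}\qquad\text{for all }v,v'.
\]
Taking $v=v'$ shows that every $b_{k,v}$ is a constant. For $v_0=yx^{2D}y$ we have $a_{v_0}=1$. Put $\lambda_k=b_{k,v_0}\in F$. Then for every $v$,
\[
\sum_k\omega_k(b_{k,v}-\lambda_ka_v)^2=a_v^2-2a_v^2+a_v^2=0 .
\]
Thus $q_{k,2}=\lambda_ka$.

\emph{Degree $2$.} Put $\mu=\sum_k\omega_k\lambda_kq_{k,0}\in F$. We obtain
\[
2b=2\mu a+\sum_k\omega_k\,q_{k,1}^*q_{k,1}.
\]
Evaluate this identity at the real numbers $x=\sqrt t$ and $y=1$. It gives $(t-\mu)\,p(t)\ge0$ for all $t\ge0$. Since $p$ changes sign at its simple root $\alpha>0$, we must have $\alpha=\mu\in F$.
\end{proof}

\subsection{Extension to the free skew field}

\begin{proposition}\label{prop:denominators}
Let $h\in F\fx$. Suppose that $h=\sum_{k=1}^m\omega_kr_k^*r_k$, with $\omega_k\in F_{>0}$ and $r_k\in\cU$. Then $h=\sum_{k=1}^m\omega_kq_k^*q_k$ for some $q_k\in F\fx$.
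\end{proposition}
\begin{proof}
We may assume that $h\neq0$. Let $w$ be the column of the $s$ words of length at most $\deg h$. Since $h=\frac12(1^*h+h^*1)$, there is a symmetric matrix $G\in F^{s\times s}$ with $h=w^*Gw$. Let $M$ be the $(s-1)\times s$ pencil of the linear system
\[
z_{x_iv}-x_i\,z_v=0,
\]
which has one equation for each nonempty word $x_iv$ in $w$. Then $\ker M=w\,\cU$. Put $\Omega=\diag(\omega_1,\dots,\omega_m)$, $r=(r_1,\dots,r_m)^t$, and
\[
L=\begin{pmatrix}G&M^*&0\\M&0&0\\0&0&-\Omega\end{pmatrix}.
\]
We have $Mw=0$ and $w^*Gw=r^*\Omega r$. So the vector $(w,0,r)$ and the subspace $0\oplus\cU^{s-1}\oplus0$ span an isotropic subspace for $L$, of dimension $s$. By Lemma~\ref{lem:pencil} in the appendix, there is a subspace $T\subset F^s\oplus F^{s-1}\oplus F^m$ of dimension $s$ that is isotropic for every coefficient of $L$.

Let $T_1$ and $T_0$ be the image and the kernel of the projection $T\to F^s$. Take $(0,\eta,z)\in T_0$. Isotropy for the constant coefficient gives $z^t\Omega z=0$, so $z=0$. Pairing $(0,\eta,0)$ with the elements of $T$ then gives $\eta^tM_iu=0$ for all $u\in T_1$ and all $i$. Therefore
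\[
\dim M(T_1)\le s-1-\dim T_0=\dim T_1-1 .
\]
By \eqref{eq:kernel}, $(T_1)_\cU$ contains a nonzero element of $\ker M$, so it contains $w$. The entries of $w$ are linearly independent over $F$, which forces $T_1=F^s$.

Thus $T=\{(u,Nu,Cu):u\in F^s\}$ for some matrices $N$ and $C$ over $F$. The space $T_\cU$ is isotropic for $L$, and it contains $(w,Nw,Cw)$. Using $Mw=0$, we obtain $h=(Cw)^*\Omega(Cw)$. The entries of $Cw$ are the required polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $f$ as in \eqref{eq:f}. Proposition~\ref{prop:exists} shows that $f-1\succeq0$ and that (i) implies (ii). Clearly (ii) implies (iii). If (iii) holds, then $f+c\in\Sigma_F(F\fx)$ by Proposition~\ref{prop:denominators}. Proposition~\ref{prop:necessary} then gives $E=K(\alpha)\subset F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $K$ be real closed, and let $f\succeq0$ in $K\fx$. The theorem of Helton and McCullough \cite{Hel,McC} states that $f\in\Sigma_\RR(\RR\fx)$. Fix the number of squares and their degrees. The certificate is then a real solution of a finite system of polynomial equations over $K$. By Tarski's transfer principle this system has a solution in $K$. So (i) implies (ii), and clearly (ii) implies (iii).

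If $K$ is not real closed, it has a finite extension $E\neq K$ inside $\RR$. Theorem~\ref{thm:A} with $F=K$ shows that (iii) fails.
\end{proof}

\section{SoHS representations with constraints or relations}\label{sec:relations}

In this section $\theta=\sqrt2$ and $\xi=2^{1/4}$.

\subsection{An obstruction from conjugate representations}

Let $\cA$ be a $\QQ$-algebra with involution and let $E\subset\RR$ be a field. Let $\pi:\cA\to E^{N\times N}$ be a representation with $\pi(q^*)=\pi(q)^t$. Let $\tau:E\to\CC$ be an embedding, which we apply to vectors and matrices entrywise. We call a map $\partial:\cA\to\CC^{N\times N}$ a \emph{$\tau$-derivation} if
\[
q\ \longmapsto\ \begin{pmatrix}\pi(q)&\partial q\\0&\pi(q)^\tau\end{pmatrix}
\]
is a homomorphism of $\QQ$-algebras. It then satisfies
\[
\partial(qq')=\pi(q)\,\partial q'+(\partial q)\,\pi(q')^\tau .
\]

\begin{lemma}\label{lem:obstruction}
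Let $f=\sum_kq_k^*g_kq_k$ in $\cA$, where $g_k=g_k^*$ and every $\pi(g_k)$ is positive definite. Let $\psi\in E^N$ satisfy $\psi^t\pi(f)\psi=0$. Then $\psi^t(\partial f)\,\psi^\tau=0$ for every $\tau$-derivation $\partial$.
\end{lemma}
\begin{proof}
By positivity, $\pi(q_k)\psi=0$ for all $k$. Transposing gives $\psi^t\pi(q_k^*)=0$, and applying $\tau$ gives $\pi(q_k)^\tau\psi^\tau=0$. Now
\[
\partial(q_k^*g_kq_k)=\pi(q_k^*)\,\partial(g_kq_k)+(\partial q_k^*)\,\pi(g_k)^\tau\,\pi(q_k)^\tau .
\]
The first term is annihilated by $\psi^t$ on the left, and the second by $\psi^\tau$ on the right.
\end{proof}

\subsection{The case of the quartic}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We start with (ii). Take $E=\QQ(\xi)$, $N=1$, $\psi=1$, and
\[
\pi(x)=\xi,\qquad\pi(y)=1/\xi,\qquad\tau(\xi)=i\xi .
\]
Then $\pi(f_4)=2+2-8+4=0$. Since the algebra is free, there is a $\tau$-derivation with $\partial x=1$ and $\partial y=0$. It satisfies
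\[
\partial(x^4)=\xi^3(1+i+i^2+i^3)=0,\qquad\partial(xy)=-i/\xi,\qquad\partial(yx)=1/\xi .
\]
Hence
\begin{equation}\label{eq:df4}
\partial f_4=-4(1-i)/\xi\neq0,
\end{equation}
and Lemma~\ref{lem:obstruction} proves (ii).

Taking the $g_k$ to be positive constants, we get $f_4\notin\Sigma_\QQ(\QQ\langle x,y\rangle)$. Any further variables can be set to zero, so $f_4\notin\Sigma_\QQ(\QQ\fx)$ for all $n\ge2$. By Proposition~\ref{prop:denominators}, $f_4\notin\Sigma_\QQ(\cU_\QQ)$.

This also proves the necessity in (i). For $n=1$, the sufficiency is Landau's theorem \cite{Lan}. For $d=1$, the polynomial $f$ has a unique symmetric Gram matrix in the basis $1,x_1,\dots,x_n$. This matrix is rational, and it is positive semidefinite by \cite{Hel,McC}. Diagonalizing it over $\QQ$ gives a certificate.

In (iii), a real certificate is obtained by substituting $x=u+u^{-1}$ and $y=v+v^{-1}$ in \eqref{eq:quartic}. Let $\pi(u)=R$ and $\pi(v)$ be plane rotations with traces $\xi$ and $1/\xi$. Then $\pi(x)=\xi I$ and $\pi(y)=\xi^{-1}I$. Let $E$ be the number field generated by the entries of these rotations, and extend $\tau$ to $E$.

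Since the group is free, $\partial u$ and $\partial v$ can be prescribed arbitrarily. Put $\partial v=0$, so that $\partial y=0$. We have
\[
\partial x=\partial u-R^{-1}(\partial u)(R^\tau)^{-1}.
\]
The matrices $R$ and $(R^\tau)^{-1}$ have determinant $1$ and different traces, so they have no common eigenvalue. Hence the linear map $\partial u\mapsto\partial x$ is bijective, and we can arrange that $\partial x=I$. The computation of \eqref{eq:df4} now gives $\partial f_4=-4(1-i)\xi^{-1}I$, while $\pi(f_4)=0$. Lemma~\ref{lem:obstruction} with $\psi=(1,0)^t$ excludes a rational certificate.
\end{proof}

\subsection{The case of the Bell inequality}

We first construct the certificate over $\QQ(\theta)$, one row of the table at a time. Put
\[
\lambda_1=2+2\theta,\qquad\lambda_2=4+2\theta,\qquad\lambda_3=6+3\theta .
\]
Fix $k$ and drop it from the notation. In this subsection $m,n,e$ thus stand for $m_k,n_k,e_k$. In each of the three cases,
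\begin{equation}\label{eq:lambda}
m\theta+n=e\,(\lambda-\theta/\lambda),\qquad\lambda>4,\qquad m\ge\tfrac32e,\qquad n\ge e .
\end{equation}
Define the positive numbers
\[
g=\frac{m+e/\lambda}{\lambda^2+\theta},\quad
h=\frac{n+e\theta/\lambda}{\lambda^2+\theta},\quad
g'=\frac{e(\lambda^2-1)}{\lambda^4-2},\quad
h'=\frac{e(\lambda^2-2)}{\lambda^4-2}.
\]
Using \eqref{eq:lambda}, one checks that
\begin{equation}\label{eq:gh}
\begin{gathered}
g\lambda^2-h=m,\qquad 2g-h\lambda^2=-n,\qquad g\lambda\theta+h\lambda=e,\\
g'\lambda^2+h'=2g'+h'\lambda^2=e .
\end{gathered}
\end{equation}
Moreover $g'<g$ and $h'<h$, because
\[
g'(\lambda^2+\theta)=e\,\frac{\lambda^2-1}{\lambda^2-\theta}<\tfrac32e\le m,\qquad
h'(\lambda^2+\theta)=e\,\frac{\lambda^2-2}{\lambda^2-\theta}<e\le n .
\]

For real numbers $u_1,u_2,s$ with $|s|<1$, put $D_\pm=u_1P\pm u_2Q$ and
\begin{equation}\label{eq:T}
T_\eps(u_1,u_2;s)=\frac{1+s}2\,D_+(1+\eps X)D_++\frac{1-s}2\,D_-(1-\eps X)D_- .
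\end{equation}
Since $P$ and $Q$ are complementary idempotents, this expands to
\begin{equation}\label{eq:Texp}
u_1^2P+u_2^2Q+\eps\,u_1u_2\,(PXQ+QXP)+\eps\,s\,(u_1^2\,PXP+u_2^2\,QXQ).
\end{equation}
Define
\[
R_\eps=g\,T_\eps(\lambda,\theta;\,g'/g),\qquad S_\eps=h\,T_\eps(1,-\lambda;\,-h'/h).
\]

\begin{lemma}\label{lem:bellcert}
With the index $k$ restored,
\begin{equation}\label{eq:bellcert}
12150-\cB=\sum_{k,\eps}w_k\Big((1-A_{k,\eps})\,R_{k,\eps}+(1+A_{k,\eps})\,S_{k,\eps}\Big).
\end{equation}
The right-hand side is a certificate of level $3$ over $\QQ(\theta)$.
\end{lemma}
\begin{proof}
We have $X=PXP+QXQ+PXQ+QXP$. So \eqref{eq:gh} and \eqref{eq:Texp} give
\begin{equation}\label{eq:RS}
R_\eps-S_\eps=mP-nQ+\eps\,eX,\qquad
\sum_{\eps=\pm1}(R_\eps+S_\eps)=2\mu P+2\nu Q,
\end{equation}
where $\mu=m+2h$ and $\nu=n+4g$. The values are
\[
\begin{array}{c|cc|cc}
k&g_k&h_k&w_k\mu_k&w_k\nu_k\\\hline
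1&(4\theta-5)/3&(8\theta-11)/3&1440\,\theta-630&1440\,\theta-1260\\
2&(80\theta-113)/2&56\theta-79&1008\,\theta-1395&1440\,\theta-1953\\
3&(523-360\theta)/178&(449-306\theta)/89&6440-2448\,\theta&10948-2880\,\theta
\end{array}
\]
The last two columns add up to $4415$ and $7735$. Hence the right-hand side of \eqref{eq:bellcert} equals
\[
4415\,(1+Z)+7735\,(1-Z)-(\cB-3320\,Z)=12150-\cB .
\]

By \eqref{eq:T}, it is also a combination, with positive weights in $\QQ(\theta)$, of terms $(1+\sigma A)\,D\,(1+\sigma'X)\,D$. Here $\sigma,\sigma'\in\{\pm1\}$, $A$ is one of the $A_{k,\eps}$, and $D$ is a combination of $1$ and $Z$ over $\QQ(\theta)$. Such a term equals $\frac14q^*q$ for $q=(1+\sigma A)(1+\sigma'X)D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $f=12150-\cB$. By Lemma~\ref{lem:bellcert}, it remains to show that the bound is attained and that $f\notin\Sigma_\QQ(\QQ[\Gamma])$.

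\emph{The optimal representation.} Let $E=\QQ(\xi)$. We define $\pi$ on $E^2\otimes E^2$. On the second factor, $Z$ acts as $\diag(1,-1)$ and $X$ exchanges the two coordinates. Then $PXP$ and $QXQ$ act as zero. By \eqref{eq:Texp}, the elements $R_\eps$ and $S_\eps$ act as $g\,rr^t$ and $h\,ss^t$, where
\[
r=(\lambda,\ \eps\theta)^t,\qquad s=(1,\ -\eps\lambda)^t .
\]
On the first factor, $A_{k,\eps}$ acts as the orthogonal reflection with eigenvectors
\[
a_+=(\lambda,\ \eps\xi)^t,\qquad a_-=(\xi,\ -\eps\lambda)^t
\]
for the eigenvalues $+1$ and $-1$.

Let $\Psi=\diag(\xi,1)$, and let $\psi\in E^2\otimes E^2$ be the vector with coefficient matrix $\Psi$. For vectors $b,b'$ and a $2\times2$ matrix $Y$, we have
\[
\psi^t(b\,b'^t\otimes Y)\,\psi=(\Psi b)^t\,Y\,(\Psi b'),\qquad
\psi^t(b\,b'^t\otimes Y)\,\psi^\tau=(\Psi b)^t\,Y\,(\Psi^\tau b').
\]
The vector $\Psi a_+=\xi\,(\lambda,\eps)^t$ is orthogonal to $s$, and $\Psi a_-=(\theta,-\eps\lambda)^t$ is orthogonal to $r$. The element $1\pm A_{k,\eps}$ acts as a multiple of $a_\pm a_\pm^t$. So every term of \eqref{eq:bellcert} has expectation zero at $\psi$, and $\psi^t\pi(f)\psi=0$. Thus the quantum bound is $12150$.

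\emph{The obstruction.} Let $\tau(\xi)=i\xi$, so that $\theta^\tau=-\theta$. From now on $(k,\eps)=(1,+1)$ and $A=A_{1,+1}$. Put
\[
\partial A=a_+(a_-^\tau)^t\otimes I,
\]
and let $\partial$ vanish on the other seven generators of $\Gamma$. We check the relations of $\Gamma$. We have $\pi(A)\,\partial A=\partial A$ and $(\partial A)\,\pi(A)^\tau=-\partial A$, so the block matrix attached to $A$ has square $I$. The matrices of $Z$ and $X$ are rational and act on the second factor. Their block matrices therefore commute with those of all the $A_{k,\eps}$. Hence $\partial$ extends to a $\tau$-derivation of $\QQ[\Gamma]$.

By \eqref{eq:bell} and \eqref{eq:RS},
\begin{align*}
\psi^t(\partial f)\,\psi^\tau
&=-w_1\,(\Psi a_+)^t\,(g\,rr^t-h\,ss^t)\,(\Psi a_-)^\tau\\
&=-w_1\,g\cdot\xi(\lambda^2+\theta)\cdot(-\theta\lambda-\theta\lambda^\tau).
\end{align*}
This is nonzero, since $\lambda+\lambda^\tau=4$. By Lemma~\ref{lem:obstruction}, $f\notin\Sigma_\QQ(\QQ[\Gamma])$.
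\end{proof}

\begin{remark}\label{rem:approx}
For every rational $\delta>0$ we have $f+\delta\in\Sigma_\QQ(\QQ[\Gamma])$, by the usual rounding argument in group algebras \cite{NT}. Approximate the certificate \eqref{eq:bellcert} by a rational one, with an error of $\ell^1$-norm less than $\delta$. The error is then absorbed using the identities $2\pm(\gamma+\gamma^{-1})=(1\pm\gamma)^*(1\pm\gamma)$. This contrasts with Theorem~\ref{thm:A}, where the variables are unbounded and no additive constant helps.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
Let $K=\QQ$ and $E=\QQ(2^{1/D})$, with $D\ge2$. In \eqref{eq:f} we can take $p=t^D-2$ and $c_0=3$. This gives
\[
f=(y\,x^{2D}y-2y^2)^2+2\,y\,x^{2D+2}y-4\,y\,x^2y+3 .
\]
All values of $f$ at pairs of real symmetric matrices have eigenvalues at least $1$. A subfield of $\RR$ carries an SoHS certificate of $f$, with or without denominators, exactly when it contains $2^{1/D}$.
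\end{example}

\begin{example}
If $x$ and $y$ commute, then $f_4=(x^2-2y^2)^2+4(xy-1)^2$. So the obstruction in Theorem~\ref{thm:C} disappears in the commutative quotient.

The certificate \eqref{eq:quartic} is defined over the totally real field $\QQ(\sqrt2)$. It cannot be descended by taking traces, as in \cite{Hillar}, because the weight $2\sqrt2$ has a negative conjugate. Over $\QQ(2^{1/4})$ it becomes an unweighted sum of four Hermitian squares.
\end{example}

\begin{thebibliography}{DLTW08}

\bibitem[Art27]{Art} E.~Artin. \"Uber die Zerlegung definiter Funktionen in Quadrate. \emph{Abh. Math. Sem. Univ. Hamburg}, 5:100--115, 1927.

\bibitem[CKP15]{CKP} K.~Cafuta, I.~Klep, and J.~Povh. Rational sums of hermitian squares of free noncommutative polynomials. \emph{Ars Math. Contemp.}, 9:243--259, 2015.

\bibitem[Coh95]{Coh} P.~M. Cohn. \emph{Skew Fields: Theory of General Division Rings}. Cambridge University Press, 1995.

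\bibitem[CR99]{CR} P.~M. Cohn and C.~Reutenauer. On the construction of the free field. \emph{Internat. J. Algebra Comput.}, 9:307--323, 1999.

\bibitem[DLTW08]{DLTW} A.~C. Doherty, Y.-C. Liang, B.~Toner, and S.~Wehner. The quantum moment problem and bounds on entangled multi-prover games. In \emph{23rd IEEE Conference on Computational Complexity}, pages 199--210, 2008.

\bibitem[EKM08]{EKM} R.~Elman, N.~Karpenko, and A.~Merkurjev. \emph{The Algebraic and Geometric Theory of Quadratic Forms}. American Mathematical Society, 2008.

\bibitem[FR04]{FR} M.~Fortin and C.~Reutenauer. Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. \emph{S\'em. Lothar. Combin.}, 52:B52f, 2004.

\bibitem[Hel02]{Hel} J.~W. Helton. ``Positive'' noncommutative polynomials are sums of squares. \emph{Ann. of Math.}, 156:675--694, 2002.

\bibitem[Hil02]{Hil} D.~Hilbert. Mathematical problems. \emph{Bull. Amer. Math. Soc.}, 8:437--479, 1902.

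\bibitem[Hil09]{Hillar} C.~J. Hillar. Sums of squares over totally real fields are rational sums of squares. \emph{Proc. Amer. Math. Soc.}, 137:921--930, 2009.

\bibitem[IQS18]{IQS} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. \emph{Comput. Complexity}, 27:561--593, 2018.

\bibitem[JKV26]{JKV} A.~Jindal, I.~Klep, and J.~Vol\v{c}i\v{c}. Noncommutative rational Positivstellens\"atze with operator coefficients. arXiv:2611.17493, 2026.

\bibitem[KPV17]{KPV} I.~Klep, J.~E. Pascoe, and J.~Vol\v{c}i\v{c}. Regular and positive noncommutative rational functions. \emph{J. Lond. Math. Soc.}, 95:613--632, 2017.

\bibitem[Lan06]{Lan} E.~Landau. \"Uber die Darstellung definiter Funktionen durch Quadrate. \emph{Math. Ann.}, 62:272--285, 1906.

\bibitem[McC01]{McC} S.~McCullough. Factorization of operator-valued polynomials in several non-commuting variables. \emph{Linear Algebra Appl.}, 326:193--203, 2001.

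\bibitem[NPA08]{NPA} M.~Navascu\'es, S.~Pironio, and A.~Ac\'in. A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations. \emph{New J. Phys.}, 10:073013, 2008.

\bibitem[NT15]{NT} T.~Netzer and A.~Thom. Kazhdan's property (T) via semidefinite optimization. \emph{Exp. Math.}, 24:371--374, 2015.

\bibitem[PP08]{PP} H.~Peyrl and P.~A. Parrilo. Computing sum of squares decompositions with rational coefficients. \emph{Theoret. Comput. Sci.}, 409:269--281, 2008.

\bibitem[Sch16]{Sch} C.~Scheiderer. Sums of squares of polynomials with rational coefficients. \emph{J. Eur. Math. Soc.}, 18:1495--1513, 2016.

\bibitem[Vol21]{Vol} J.~Vol\v{c}i\v{c}. Hilbert's 17th problem in free skew fields. \emph{Forum Math. Sigma}, 9:e61, 2021.

\end{thebibliography}

\appendix
\section{Appendix: Linear algebra over the free skew field}

We keep the notation of Section~\ref{sec:prelim}. We use two known facts.
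\begin{itemize}
\item[(F1)] Every element of $\cU$ has the form $c^tM^{-1}b$, where $b$ and $c$ are vectors over $F$ and $M$ is a square pencil invertible over $\cU$ \cite{CR}.
\item[(F2)] For every square pencil $H$, there is a subspace $W$ over $F$ such that $\dim W-\dim H(W)=\dim_\cU\ker H$. This is \cite[Theorem~1]{FR}; see \cite[\S1]{IQS} for this formulation.
\end{itemize}

\begin{lemma}\label{lem:pencil}
Let $L$ be a pencil with symmetric coefficients $L_0,\dots,L_n\in F^{N\times N}$. Suppose that $L$ has an isotropic subspace $V\subset\cU^N$ of dimension $\rho$. Then $F^N$ has a subspace of dimension $\rho$ that is isotropic for every $L_i$.
\end{lemma}
\begin{proof}
\emph{Step 1: a minimal presentation of $V$.} A \emph{presentation} consists of a pencil $M$ of size $p\times s$, with $s=p+\rho$, and a matrix $C\in F^{N\times s}$ that maps $\ker M$ bijectively onto $V$.

Presentations exist. Apply (F1) to the entries of a matrix whose columns are a basis of $V$, and take the direct sum of the pencils. This writes the matrix as $C'M'^{-1}B$, with $C'$ and $B$ over $F$. Then $M=(M'\ \ {-B})$ and $C=(C'\ \ 0)$ form a presentation.

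Choose a presentation with $s$ minimal. Since $\dim\ker M=\rho$, the pencil $M$ is surjective over $\cU$, and $M^*$ is injective. We claim that:
\begin{itemize}
\item[(a)] $\dim M(W)\ge\dim W-\rho$ for every subspace $W\subset F^s$, with equality only if $W=F^s$;
\item[(b)] $\dim M^*(W')>\dim W'$ for every nonzero subspace $W'\subset F^p$.
\end{itemize}
The inequality in (a) follows from \eqref{eq:kernel}. If it is an equality, then \eqref{eq:kernel} gives $\ker M\subset W_\cU$. Restricting $M$ to a pencil from $W$ to $M(W)$, and $C$ to $W$, gives another presentation. By minimality, $W=F^s$.

For (b), let $W$ be the orthogonal complement of $M^*(W')$ in $F^s$. It is a proper subspace, because $M^*$ is injective. Also $M(W)$ is orthogonal to $W'$. By (a),
\[
p-\dim W'\ \ge\ \dim M(W)\ >\ \dim W-\rho\ =\ p-\dim M^*(W').
\]

\emph{Step 2: an identity over $F$.} Consider the square pencil
\[
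H=\begin{pmatrix}C^tLC&M^*\\M&0\end{pmatrix}.
\]
The orthogonal of $\ker M$ for the form $(z,z')\mapsto z^*z'$ has dimension $p$ and contains the image of $M^*$. So these two spaces are equal. For $z\in\ker M$, the vector $C^tLCz$ lies in this orthogonal, since $V$ is isotropic. Hence $(z,\eta)\in\ker H$ for some $\eta\in\cU^p$. It follows that $\dim\ker H\ge\rho$.

By (F2), there is a subspace $W\subset F^s\oplus F^p$ with $\dim H(W)\le\dim W-\rho$. Let $W_1$ be its projection to $F^s$, and let $W_2=\{\eta:(0,\eta)\in W\}$. The projection $H(W)\to F^p$ has image $M(W_1)$, and its kernel contains $M^*(W_2)\oplus0$. Therefore
\[
\dim W_1+\dim W_2-\rho\ \ge\ \dim H(W)\ \ge\ \dim M(W_1)+\dim M^*(W_2).
\]
By (a) and (b), this forces $W_1=F^s$ and $W_2=0$. It also forces the projection $H(W)\to F^p$ to be bijective. So there are matrices $J$ and $J'$ over $F$ with
\[
W=\{(u,Ju):u\in F^s\},\qquad H(W)=\{(J'\eta,\eta):\eta\in F^p\}.
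\]
This means that $C^tL_iC+M_i^tJ=J'M_i$ for all $i$. Add this identity to its transpose, and put $Y=(J'^t-J)/2\in F^{p\times s}$. We obtain
\begin{equation}\label{eq:pencil}
C^tL_iC=M_i^tY+Y^tM_i\qquad(0\le i\le n).
\end{equation}

\emph{Step 3: the isotropic subspace.} Let $T=\{u\in F^s:Yu=0\}$. By \eqref{eq:pencil}, the subspace $CT$ is isotropic for every $L_i$. It remains to bound its dimension.

Let $T_0=\{u\in T:Cu=0\}$. For $u\in T_0$, identity \eqref{eq:pencil} gives $Y^tM_iu=0$ for all $i$. Hence $\dim M(T_0)\le p-\rk Y$. Since $C$ is injective on $\ker M$, we have $(T_0)_\cU\cap\ker M=0$. So \eqref{eq:kernel} gives $\dim T_0\le\dim M(T_0)$. Consequently
\[
\dim CT=s-\rk Y-\dim T_0\ \ge\ s-p=\rho .\qedhere
\]
\end{proof}

\end{document}
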